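# Spectral inversion for the separable covariance mixture model and general stationary time series

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper estimates the spectrum of the population covariance matrix $\Sigma$ from one $(d\times n)$ data matrix whose columns are dependent in an unknown way. The data may be any bounded linear image of independent variables with finite fourth moments. This includes the separable covariance mixture model $\sum_r A_rXB_r$ and all linear processes with bounded spectral density. The estimators use only a linear space $\mathcal V$, of dimension $m$, that contains the temporal covariances.

For $d=O(n)$ and $f$ holomorphic on an explicit set, $\frac1n\operatorname{tr}f(\Sigma)$ is estimated with error $O(1/n+m/n^2)$ (Corollary 2.5), and this order is optimal (Theorem 2.9). For a stationary series, $\mathcal V$ consists of the Toeplitz matrices, so the rate is $1/n$, as for independent observations. No smoothness, parametric form, separability or simultaneous diagonalizability is assumed. The method is a Marchenko–Pastur inversion with a matrix-valued spectral parameter (Theorem 2.4), which on the negative half-line becomes a convex program (Theorem 2.7).

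## 1 Introduction

Eigen-inference asks for the eigenvalues of a covariance matrix $\Sigma$ when the dimension $d$ of the observations $y_1,\dots,y_n$ is comparable to $n$. For iid observations, the data matrix $Y=[y_1,\dots,y_n]$ is usually modeled as
$$Y=\Sigma^{1/2}X,\tag{1.1}$$
where $X$ has independent standardized entries. Consistent estimators of the spectrum were given by El Karoui (2008) and Ledoit and Wolf (2015), and explicit rates by Kong and Valiant (2017). For holomorphic $f$, Deitmar (2025) estimates $\frac1d\operatorname{tr}f(\Sigma)$ at rate $n^{\varepsilon-1}$, assuming that all moments exist.

Dependent observations are modeled by linear processes
$$y_t=\sum_{j\in\mathbb Z}\Psi_j\xi_{t-j},\tag{1.2}$$
or by the separable covariance mixture model
$$Y=\sum_{r=1}^RA_rXB_r\tag{1.3}$$
of Deitmar (2026). The direct problem is to describe sample spectra in terms of the parameters. It was treated by Liu, Aue and Paul (2015) under simultaneous diagonalizability, and without that assumption by Bhattacharjee and Bose (2016) and Deitmar (2026).

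Less is known about the inverse problem. Namdari, Aue and Paul (2025) prove consistency for (1.2) when the coefficients have a common eigenbasis and their joint spectrum lies on a known finite grid. Burda and Jarosz (2021) and Atanasov, Zavatone-Veth and Pehlevan (2024) consider the separable case $R=1$. Johnstone, Wu and Xie (2026) and Xie and Johnstone (2026) consider variance component models. The obstacle in general is that temporal dependence distorts the sample spectrum just as cross-sectional covariance does, and that it is described by many unknown non-commuting matrices.

This paper solves the inverse problem for a model that contains (1.1)–(1.3). If the temporal covariances lie in a known space of dimension $m$, Corollary 2.5 gives estimators with
$$\mathbb E\big|\hat\Lambda(f)-\operatorname{tr}f(\Sigma)\big|\le C\Big(1+\frac mn\Big).$$
Note that the trace is not normalized. For (1.2) one has $m=2n-1$, so unknown stationary dependence does not change the rate. For non-stationary $q$-dependent data the error is of order $q$, and this cannot be improved. Already for (1.1), the bound removes the factor $n^\varepsilon$ and needs only four moments.

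The proof rests on three results, stated in Section 3:

- a Dyson equation approximation with bounded error for the log-determinant (Theorem 3.1),
- a global stability estimate for the inversion equation in Frobenius norm (Theorem 3.3),
- a resolvent approximation that is uniform in the matrix-valued spectral parameter (Theorem 3.4).

### 1.1 Model and notation

Let $(\xi_i)$ be a finite or countable family of independent complex random variables, and let $M_i\in\mathbb C^{d\times n}$ be deterministic and unknown. Define
$$Y=\sum_i\xi_iM_i,\qquad \tilde S=\tfrac1nY^*Y,\qquad \Sigma=\tfrac1n\mathbb E[YY^*],$$
and the positive linear maps
$$\eta(K)=\tfrac1n\mathbb E[YKY^*],\qquad \tilde\eta(B)=\tfrac1n\mathbb E[Y^*BY].$$
They satisfy $\eta(I)=\Sigma$ and $\operatorname{tr}(B\eta(K))=\operatorname{tr}(\tilde\eta(B)K)$.

A *temporal space* is a complex subspace $\mathcal V\subset\mathbb C^{n\times n}$ that is closed under adjoints and contains $I$ and the range of $\tilde\eta$. One such space is assumed known. Its dimension is $m$, and $P$ is the orthogonal projection onto it for the Frobenius inner product. Then
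$$\operatorname{tr}(VK)=\operatorname{tr}(V\,PK)\quad(V\in\mathcal V),\qquad \eta(K)=\eta(PK).\tag{1.4}$$

The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Write $\operatorname{Im}B=(B-B^*)/2\mathrm i$. Scalars are identified with multiples of the identity.

### 1.2 The inversion equation

For $z\in\mathbb C^+$, define
$$u(z)=\log|\det(z-\Sigma)|,\qquad W_*(z)=z+z\,\tilde\eta\big((z-\Sigma)^{-1}\big)\in\mathcal V.$$
The unknown matrix $W_*(z)$ is the spectral parameter at which the resolvent
$$K(W)=(W-\tilde S)^{-1}$$
has the deterministic equivalent $z^{-1}I$. This suggests solving the $m$ equations $PK(W)=z^{-1}I$ for $W\in\mathcal V$. Define the observable quantities
$$\begin{aligned}
r_z(W)&=\|PK(W)-z^{-1}I\|_F,\\
\hat u_z(W)&=\log|\det(W-\tilde S)|-\operatorname{Re}\frac{\operatorname{tr}W}{z}+n+(d-n)\log|z|,\\
\hat G_z(W)&=z^{-1}\big(I-\tfrac1nYW^{-1}Y^*\big)^{-1}.
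\end{aligned}$$
Solutions of $r_z(W)=0$ are critical points of $\hat u_z$ on $\mathcal V$. An error in $W$ therefore affects $\hat u_z$ only to second order.

In the language of free probability, $W_*(z)-z$ is the operator-valued $R$-transform of a compound free Poisson element (Speicher, 1998). The scalar relation, $m=1$, underlies Girko (1995), Rao et al. (2008), Arizmendi, Tarrago and Vargas (2020) and Deitmar (2025). Here the parameter is an unknown matrix in a space that need not be an algebra and whose dimension may grow with $n$.

### 1.3 The matrix Dyson equation

Set
$$H=\frac1{\sqrt n}\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad \mathcal S(B)=\mathbb E[HBH].$$
Then $\mathcal S(\operatorname{diag}(B_1,B_2))=\operatorname{diag}(\eta(B_2),\tilde\eta(B_1))$. Diagonalizing the covariance of $H$ gives $\mathcal S(B)=\sum_jF_jBF_j$ with finitely many Hermitian $F_j$. The following facts are known.

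**1.1 Lemma** (Helton, Rashidi Far and Speicher, 2007; Lehner, 1999; Pisier, 2003). *If $\operatorname{Im}D\succ0$, the equation*
$$\mathcal M^{-1}=D-\mathcal S(\mathcal M)\tag{1.5}$$
*has exactly one solution $\mathcal M=\mathcal M(D)$ with $\operatorname{Im}\mathcal M\prec0$. It equals $(\mathrm{id}\otimes\tau)[(D\otimes1-\mathcal X)^{-1}]$, where $\mathcal X=\sum_jF_j\otimes s_j$ and $(s_j)$ is a free semicircular family with trace $\tau$. Moreover, $\|\mathcal X\|\le2\|\mathcal S(I)\|^{1/2}$.*

Consequently, if $\operatorname{Im}D\succeq\delta$ and $\operatorname{Im}D'\succeq\delta'$, then
$$\|\mathcal M(D)\|\le\frac1\delta,\qquad \|\mathcal M(D)-\mathcal M(D')\|\le\frac{\|D-D'\|}{\delta\delta'}.\tag{1.6}$$
Conjugation by $\operatorname{diag}(I_d,-I_n)$ commutes with $\mathcal S$. By uniqueness, $\mathcal M(D)$ is thus block diagonal whenever $D$ is.

## 2 Main results

**2.1 Assumption.**

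- **(A1)** $d\le c_*n$ for a constant $c_*\ge1$.
- **(A2)** For a constant $\sigma\ge1$, one has $\sum_i|\operatorname{tr}(M_i^*B)|^2\le\sigma^2\|B\|_F^2$ for all $B\in\mathbb C^{d\times n}$.
- **(A3)** $\mathbb E\xi_i=0$, $\mathbb E|\xi_i|^2=1$ and $\mathbb E|\xi_i|^4\le C_4$ for all $i$.
- **(A4)** For a constant $C_*$, one of the following holds: (i) $m\le C_*$; (ii) $|\xi_i|\le C_*$ for all $i$; (iii) every $\xi_i$ satisfies a logarithmic Sobolev inequality with constant $C_*$, as Gaussian variables do.

**2.2 Remark** (Discussion of assumptions). Assumption (A2) says that the covariance matrix of $\operatorname{vec}Y$ has norm at most $\sigma^2$. It implies (see Lemma 4.1)
$$\|\Sigma\|\le\sigma^2,\qquad\|\tilde\eta(B)\|\le\tfrac dn\sigma^2\|B\|.\tag{2.1}$$
No lower bound on the covariance is imposed. Assumption (A4) serves to reach the whole spectral domain below. Polynomials in $\Sigma$, the convex program and the spectral distribution are handled under (A1)–(A3) alone.

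**2.3 Definition** (Spectral domain). For $z$ outside the spectrum of $\Sigma$ and $\delta\in(0,1)$, let
$$\nu(z)=\big\|\tilde\eta\big(\Sigma|z-\Sigma|^{-2}\big)\big\|,\qquad \mathbb D=\{z\in\mathbb C^+:\nu(z)<1\},$$
$$\mathcal W_\delta=\{W\in\mathcal V:\operatorname{Im}W\succeq\delta,\ \|W\|\le1/\delta\}.$$

A direct calculation and (2.1) give
$$\operatorname{Im}W_*(z)=\operatorname{Im}z\,\Big(I-\tilde\eta\big(\Sigma|z-\Sigma|^{-2}\big)\Big),\qquad \nu(z)\le\frac{(d/n)\,\sigma^4}{\operatorname{dist}(z,[0,\sigma^2])^2}.\tag{2.2}$$
So $z\in\mathbb D$ exactly when $W_*(z)\in\mathcal W_\delta$ for some $\delta$. For the model (1.1), $\mathbb D$ is the entire set on which the Marchenko–Pastur equation is directly invertible, called $\mathbb D_{H,c}(\infty)$ in Deitmar (2025).

**2.4 Theorem** (Non-asymptotic Marchenko–Pastur inversion). *Suppose (A1)–(A4) hold. There are $C,p>0$, depending only on the constants in these assumptions, such that the following holds whenever $\delta\in(0,1)$, $\operatorname{Im}z\ge\delta$ and $|z|\le1/\delta$.*

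*a) Let $B\in\mathbb C^{d\times d}$ be deterministic with $\|B\|_F\le1$. There is a random variable $\zeta\ge0$ with $\mathbb E\zeta\le C\delta^{-p}(1+m/n)$ such that, simultaneously for all $W\in\mathcal W_\delta$,*
$$|\hat u_z(W)-u(z)|+\|W-W_*(z)\|_F^2+\big|\operatorname{tr}B\big(\hat G_z(W)-(z-\Sigma)^{-1}\big)\big|^2\le C\delta^{-p}r_z(W)^2+\zeta.\tag{2.3}$$

*b) If $W_*(z)\in\mathcal W_\delta$, then $\mathbb E\,r_z(W_*(z))^2\le C\delta^{-p}(1+m/n)$.*

*c) If $W_*(z)\in\mathcal W_\delta$ and $|z|\ge\rho_*:=330c_*\sigma^2$, then (a) and (b) hold without (A4), provided that $\mathcal W_\delta$ is replaced by*
$$\mathcal W'_\delta=\{W\in\mathcal W_\delta:\|W-z\|\le2c_*\sigma^2\}.$$
*This set contains $W_*(z)$.*

Part (a) bounds the error by the observed residual. It requires neither a global minimizer of $r_z$ nor prior knowledge that $z\in\mathbb D$. Part (b) shows that small residuals are attainable on $\mathbb D$.

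**2.5 Corollary** (Population linear spectral statistics). *Let $\Omega\subset\mathbb C$ be compact, and let $f$ be bounded and holomorphic on an open set $U\supset\Omega$. Suppose that either*

*a) (A1)–(A4) hold, $\Omega$ contains the spectrum of $\Sigma$, and $\nu\le1-\theta$ outside $\Omega$ for some $\theta\in(0,1)$; or*

*b) (A1)–(A3) hold, $\Omega=\{|z|\le\rho_*\}$ and $\theta=\frac12$.*

*Then the estimator $\hat\Lambda(f)$ defined in (7.3) satisfies*
$$\mathbb E\big|\hat\Lambda(f)-\operatorname{tr}f(\Sigma)\big|\le C\sup_U|f|\,\Big(1+\frac mn\Big),$$
*where $C$ depends only on $\Omega,U,\theta$ and the constants in the assumptions.*

By (2.2), if $d/n\le c$, one may always take $\Omega=\{z:\operatorname{dist}(z,[0,\sigma^2])\le\sigma^2\sqrt{c/(1-\theta)}\}$ in (a).

The next result concerns the joint non-commutative distribution of the autocovariances. In the commuting case, this is their joint spectral distribution.

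**2.6 Corollary** (Joint moments of autocovariances). *Suppose (A1)–(A3) hold and the columns of $Y$ form a covariance-stationary series with $\Gamma_h=\mathbb E[y_{t+h}y_t^*]$. For any $\ell$ and any lags $|h_1|,\dots,|h_\ell|\le n/4$, the trace $\operatorname{tr}(\Gamma_{h_1}\cdots\Gamma_{h_\ell})$ can be estimated with mean absolute error at most $C(\ell,c_*,\sigma,C_4)$.*

For negative spectral parameters, the inversion is a concave maximization.

**2.7 Theorem** (Inversion by a convex program). *Suppose (A1)–(A3) hold. Let $t>0$ and $\theta\in(0,1)$ satisfy $t\|\tilde\eta((I+t\Sigma)^{-1})\|\le1-\theta$, and define*
$$\hat\ell(t)=\max\big\{\log\det(T+t\tilde S)-\operatorname{tr}T+n\ :\ T\in\mathcal V,\ \theta\preceq T\preceq I\big\}.$$

*a) With $C$ depending only on $c_*,C_4,\theta$ and an upper bound for $t\sigma^2$,*
$$\mathbb E\big|\hat\ell(t)-\log\det(I+t\Sigma)\big|\le C(1+m/n).$$

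*b) Suppose in addition that (ii) or (iii) of (A4) holds, and that $\mathcal V$ is only known to be one of $J$ spaces of dimension at most $m$. Then the maximum over their union satisfies the same bound with $m+\log J$ in place of $m$, where $C$ also depends on $C_*$.*

Let $\mu_\Sigma$ be the empirical eigenvalue distribution of $\Sigma$, and let $t_0=1/(2c_*\sigma^2)$. By (2.1), Theorem 2.7 applies with $\theta=\frac12$ for all $t\le t_0$. Let $\hat\mu$ minimize
$$\int_0^{t_0}\Big|\int\log(1+t\lambda)\,d\mu(\lambda)-\frac{\hat\ell(t)}d\Big|\,dt$$
over probability measures $\mu$ on $[0,\sigma^2]$. This is again a convex problem.

**2.8 Corollary** (Population spectral distribution). *Under (A1)–(A3), the Wasserstein distance satisfies*
$$\mathbb E\,W_1(\hat\mu,\mu_\Sigma)\le C\Big/\log\Big(2+\frac{dn}{n+m}\Big).$$
*In particular, $\hat\mu$ is consistent if $d\to\infty$ and $m=o(dn)$.*

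**2.9 Theorem** (Lower bounds). *Let $d=n$, let $f\in C^2([\frac12,\frac32])$ be real, and let $\hat\Lambda$ be any estimator.*

*a) Let $q$ be an even divisor of $n$, and let $\mathcal V$ consist of the block diagonal matrices with $(q\times q)$ blocks, so that $m=nq$. If $f''\ge\gamma>0$, there is a Gaussian model with $\sigma^2=2$ and temporal space $\mathcal V$ for which*
$$\mathbb E|\hat\Lambda-\operatorname{tr}f(\Sigma)|\ge\frac{\gamma}{16}\,\frac mn.$$

*b) If $f'(1)\ne0$ and $n$ is large, there is a Gaussian model with iid entries and $\sigma^2=2$ for which $\mathbb E|\hat\Lambda-\operatorname{tr}f(\Sigma)|\ge|f'(1)|/8$.*

The order $1+m/n$ is therefore optimal, both for stationary series and, as a function of $m$, in general. Taking $q$ proportional to $n$ shows that the condition $m=o(dn)$ in Corollary 2.8 cannot be weakened. No limit distribution for the error is proved here, and no claim is made that $\mathbb D$ is the largest possible domain for dependent data.

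**2.10 Remark** (Examples).

1) *Separable covariance mixtures.* For (1.3), assumption (A2) holds with any $\sigma\ge\max(1,\sum_r\|A_r\|\|B_r\|)$, and
$$\tilde\eta(B)=\sum_{r,s}\tfrac1n\operatorname{tr}(A_s^*BA_r)B_s^*B_r.$$
One may take $\mathcal V=\operatorname{span}\{I,B_s^*B_r\}$, so $m\le R^2+1$, and the $A_r$ may be unknown. For fixed $R$, all results hold under four moments, without non-degeneracy conditions.

2) *Stationary series.* Let (1.2) have innovations with independent entries satisfying (A3). Let its spectral density $F$, normalized to have mean $\Sigma$, satisfy $\|F(\omega)\|\le\sigma^2$. Then (A2) holds, and $\tilde\eta(B)$ is Toeplitz, so $m=2n-1$. For $B\succeq0$ one has $\|\tilde\eta(B)\|\le\sup_\omega\frac1n\operatorname{tr}(BF(\omega))$.

   Suppose further that (A4) holds, that $\Sigma\succeq s_0>0$, and that $\sup_\omega\operatorname{tr}(\Sigma^{-1}F(\omega))\le(1-2\theta)n$. Then $\nu(z)\le1-\theta$ for $\operatorname{Re}z\le\theta s_0/2$. Corollary 2.5 thus estimates $\log\det\Sigma$ and $\operatorname{tr}\Sigma^{-1}$ with bounded error.

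3) *Non-stationary data.* If observations more than $q$ steps apart are uncorrelated, $\mathcal V$ consists of band matrices and $m\le(2q+1)n$. If they are correlated only along the edges of an unknown graph of degree at most $q$, Theorem 2.7(b) applies with $m\le(q+1)n$ and $J\le n^{qn}$. The error is then $O(q\log n)$.

## 3 Supporting theorems

From now on, $C$ denotes constants that depend only on those in the assumptions. The notation $a\lesssim b$ means $a\le C\delta^{-p}b$ for such constants $C$ and $p$.

Call $D=\operatorname{diag}(D_1,D_2)$, with blocks of sizes $d$ and $n$, *$\delta$-admissible* if $\operatorname{Im}D\succeq\delta$ and $\|D\|\le1/\delta$. For such $D$, let $G(D)=(D-H)^{-1}$ and
$$\mathcal L(D)=-\log|\det\mathcal M(D)|+\tfrac12\operatorname{Re}\operatorname{tr}\big[\mathcal M(D)\,\mathcal S(\mathcal M(D))\big].$$

Dyson approximations for general covariances are known from Bandeira, Boedihardjo and van Handel (2023) and Brailovskaya and van Handel (2024). Formulas of the type $\mathcal L$ appear in Hachem, Loubaton and Najim (2007). The version needed here has a bounded error under four moments, and is proved in full.

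**3.1 Theorem** (Approximation by the Dyson equation). *Suppose (A1)–(A3) hold and $D$ is $\delta$-admissible. Then:*

*a) $\operatorname{Var}(\operatorname{tr}BG(D))\lesssim\|B\|_F^2/n$ for every deterministic $B$.*

*b) $\|\mathbb EG(D)-\mathcal M(D)\|\lesssim n^{-1/2}$, and hence $\|\mathbb EG(D)-\mathcal M(D)\|_F\lesssim1$.*

*c) $\mathbb E\big|\log|\det(D-H)|-\mathcal L(D)\big|\lesssim1$.*

*d) The number $N_\kappa$ of eigenvalues of $\tilde S$ above $\kappa:=64c_*\sigma^2$ satisfies $\mathbb EN_\kappa\le C$.*

**3.2 Definition** (Linearization). Let $b=\exp(\mathrm i\delta^2/8)$. For $W\in\mathcal W_{\delta/2}$, set $D_W=\operatorname{diag}(bI,W/b)$. Since $\operatorname{Im}(W/b)\succeq\delta/2-\delta^2\|W\|/8\succeq\delta/4$, this matrix is $(\delta^2/9)$-admissible. Define $g(W)$ and $k(W)$ by
$$\mathcal M(D_W)=\operatorname{diag}\big(b^{-1}g(W),\,b\,k(W)\big).$$
Let $\bar r_z(W)$ be defined like $r_z(W)$, with $k(W)$ in place of $K(W)$. Let $\bar u_z(W)$ be defined like $\hat u_z(W)$, with $\mathcal L(D_W)$ in place of $\log|\det(W-\tilde S)|$.

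The Schur complement formula gives
$$G(D_W)_{11}=\tfrac zb\hat G_z(W),\qquad G(D_W)_{22}=bK(W),\qquad|\det(D_W-H)|=|\det(W-\tilde S)|.\tag{3.1}$$
Equation (1.5) reads
$$g^{-1}=I-\eta(k),\qquad k^{-1}=W-\tilde\eta(g).\tag{3.2}$$

**3.3 Theorem** (Stability of the inversion equation). *Suppose (A1)–(A3) hold, $\operatorname{Im}z\ge\delta$ and $|z|\le1/\delta$. For every $W\in\mathcal W_\delta$,*
$$\|W-W_*(z)\|_F+\big\|z^{-1}g(W)-(z-\Sigma)^{-1}\big\|_F\lesssim\bar r_z(W),\qquad|\bar u_z(W)-u(z)|\lesssim\bar r_z(W)^2.$$
*If $W_*(z)\in\mathcal W_\delta$, then $k(W_*(z))=z^{-1}I$.*

**3.4 Theorem** (Uniform approximation). *Under (A1)–(A4), the variable*
$$\Theta=\sup_{W\in\mathcal W_\delta}\|P(K(W)-k(W))\|_F$$
*satisfies $\mathbb E\Theta^2\lesssim1+m/n$.*

## 4 Proof of Theorem 3.1

Write $H=\sum_iH_i$, where
$$H_i=\xi_iE_i+\bar\xi_iE_i^*,\qquad E_i=\frac1{\sqrt n}\begin{pmatrix}0&M_i\\0&0\end{pmatrix}.$$
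Define
$$L_i=(E_iE_i^*+E_i^*E_i)^{1/2},\qquad a_i=\|L_i\|_F,\qquad\beta_i(B)=|\operatorname{tr}BE_i|+|\operatorname{tr}BE_i^*|.$$
Since $H_i^2=|\xi_i|^2L_i^2$, one has $\|H_iB\|_F=|\xi_i|\|L_iB\|_F$ and $\|BH_i\|_F=|\xi_i|\|BL_i\|_F$. Also, $|\operatorname{tr}BH_i|\le|\xi_i|\beta_i(B)$.

Let $G=G(D)$, $\mathcal M=\mathcal M(D)$ and $G_i=(D-H+H_i)^{-1}$. All three have norm at most $1/\delta$, and $G_i$ is independent of $\xi_i$. The resolvent identity gives
$$G-G_i=G_iH_iG=GH_iG_i=G_iH_iG_i+G_iH_iGH_iG_i.\tag{4.1}$$

The following three lemmas are proved in Section 10.

**4.1 Lemma** (Basic bounds). *The bounds (2.1) hold, and*
$$\sum_iL_i^2\preceq c_*\sigma^2,\qquad a_i^2\le\frac Cn,\qquad\sum_ia_i^2\le Cn,\qquad\sum_i\beta_i(B)^2\le\frac Cn\|B\|_F^2.$$
*Moreover, $\|\mathcal S(B)\|\le C\|B\|$, and $\mathcal S$ has Hilbert–Schmidt norm at most $C$ as an operator on matrices. In particular, $\mathcal S$, $\eta$ and $\tilde\eta$ are bounded for the Frobenius norm.*

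**4.2 Lemma** (Leave-one-out bounds). *For deterministic $B$,*
$$\sum_i\mathbb E\big(\|L_iG_iB\|_F^2+\|BG_iL_i\|_F^2\big)\lesssim\|B\|_F^2,\qquad\sum_i\mathbb E\,\beta_i(G_iBG_i)^2\lesssim\frac{\|B\|_F^2}n.$$

**4.3 Lemma** (Almost analytic cutoff). *Let $\Omega$ be a compact subset of an open set $U\subset\mathbb C$, and let $p\in\mathbb N$. There is $\chi\in C_c^\infty(U)$, equal to one near $\Omega$ and non-negative on $\mathbb R$, with $|\bar\partial\chi|+|\partial\bar\partial\chi|=O(|\operatorname{Im}z|^p)$.*

**i) *Proof of (a).*** The Efron–Stein inequality gives $\operatorname{Var}F\le\sum_i\mathbb E|F-F_i|^2$ whenever $F_i$ does not depend on $\xi_i$. By (4.1),
$$|\operatorname{tr}B(G-G_i)|\le|\xi_i|\,\beta_i(G_iBG_i)+\delta^{-2}|\xi_i|^2a_i\|L_iG_iB\|_F.$$
Independence, (A3) and Lemmas 4.1 and 4.2 yield (a).

Put $G^\circ=G-\mathbb EG$. Applying (a) to each entry of $\mathcal S(G)$ and using the Hilbert–Schmidt bound gives
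$$\mathbb E\|\mathcal S(G^\circ)\|_F^2\lesssim1/n.\tag{4.2}$$

**ii) *The approximate Dyson equation.*** Let $H_i'$ be an independent copy of $H_i$, with coefficient $\xi_i'$. Then $\mathbb E[\mathcal S(G)G]=\sum_i\mathbb E[H_i'GH_i'G]$. Moreover, $\mathbb E[H_iG_i]=0$ and $\mathbb E[H_iG_iH_iG_i]=\mathbb E[H_i'G_iH_i'G_i]$. By (4.1),
$$\mathbb E[HG]-\mathbb E[\mathcal S(G)G]=\sum_i\mathbb E\big[H_iG_iH_iGH_iG_i-H_i'GH_iG_iH_i'G_i-H_i'GH_i'GH_iG_i\big].$$
For unit vectors $v,w$, each of the three products $Q$ satisfies
$$|v^*Qw|\le\delta^{-2}(|\xi_i|+|\xi_i'|)^3a_i\,\|L_iv\|\,\|L_iG_iw\|.$$
Take expectations, use $a_i\le Cn^{-1/2}$, and apply the Cauchy–Schwarz inequality with Lemmas 4.1 and 4.2. The sum has spectral norm $\lesssim n^{-1/2}$.

By (4.2), the same bound holds for $\mathbb E[\mathcal S(G)G]-\mathcal S(\mathbb EG)\mathbb EG=\mathbb E[\mathcal S(G^\circ)G]$. Since $DG=I+HG$,
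$$(D-\mathcal S(\mathbb EG))\,\mathbb EG=I+\mathcal E,\qquad\|\mathcal E\|\lesssim n^{-1/2}.\tag{4.3}$$

**iii) *Proof of (b).*** This step follows Haagerup and Thorbjørnsen (2005). Let $c>0$ be a small constant. If $\|\mathcal E\|>c\delta^2$, then $n^{1/2}\lesssim1$, and (b) follows from $\|\mathbb EG-\mathcal M\|\le2/\delta$.

Otherwise, (4.3) gives $\|(\mathbb EG)^{-1}\|\le C/\delta$. The matrix $D'=D-\mathcal E(\mathbb EG)^{-1}$ then satisfies $\operatorname{Im}D'\succeq\delta/2$ and $(\mathbb EG)^{-1}=D'-\mathcal S(\mathbb EG)$. Since $\operatorname{Im}\mathbb EG\prec0$, Lemma 1.1 shows that $\mathbb EG=\mathcal M(D')$. Now (1.6) gives (b).

**iv) *A sharper estimate for the trace.*** The claim is
$$\big|\mathbb E\operatorname{tr}(HG)-\mathbb E\operatorname{tr}(\mathcal S(G)G)\big|\lesssim1.\tag{4.4}$$
Iterating (4.1) gives
$$\begin{aligned}
\mathbb E\operatorname{tr}(H_iG)&=\mathbb E\operatorname{tr}(H_iG_i)^2+\mathbb E\operatorname{tr}(H_iG_i)^3+O(\delta^{-4}a_i^4),\\
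\mathbb E\operatorname{tr}(H_i'G)^2&=\mathbb E\operatorname{tr}(H_i'G_i)^2+O(\delta^{-4}a_i^4).
\end{aligned}$$
In the second line, the term linear in $H_i$ has mean zero. Since $\sum_ia_i^4\le C$, only the cubic terms remain.

As $\mathcal M$ is block diagonal and $H_i$ is block off-diagonal, $\operatorname{tr}(H_i\mathcal M)^3=0$. Replacing the three factors $G_i$ by $\mathcal M$ one at a time therefore gives
$$|\operatorname{tr}(H_iG_i)^3|\le3\delta^{-2}|\xi_i|^3a_i\,\|L_i(G_i-\mathcal M)L_i\|_F.$$
By (a) and (b), $\mathbb E|v^*(G-\mathcal M)w|^2\lesssim\|v\|^2\|w\|^2/n$ for deterministic $v,w$. Summing over pairs of columns of $L_i$ yields $\mathbb E\|L_i(G-\mathcal M)L_i\|_F^2\lesssim a_i^4/n$. Also, $\|L_i(G-G_i)L_i\|_F\le\delta^{-2}|\xi_i|a_i^3$.

Hence $\mathbb E|\operatorname{tr}(H_iG_i)^3|\lesssim a_i^3n^{-1/2}$. Since $\sum_ia_i^3\le C\sqrt n$, this proves (4.4).

For $0<\varepsilon\le1$, the model $\varepsilon Y$ satisfies the same assumptions, with $a_i$ replaced by $\varepsilon a_i$. For that model, the right side of (4.4) thus improves to $\varepsilon^3$.

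**v) *The mean of the log-determinant.*** Use the method of characteristics (see von Soosten and Warzel, 2019). For $s\in[0,1]$, put
$$D_s=D-(1-s)\mathcal S(\mathcal M),\qquad G^{(s)}=(D_s-\sqrt sH)^{-1}.$$
The matrix $D_s$ is $(\delta/C)$-admissible, and $D_0=\mathcal M^{-1}$. For every $s$, the same $\mathcal M$ solves the Dyson equation for $D_s$ and $\sqrt sH$. By step (iv) with $\varepsilon=\sqrt s$,
$$\frac d{ds}\mathbb E\log|\det(D_s-\sqrt sH)|=\operatorname{Re}\mathbb E\operatorname{tr}\big[\mathcal S(\mathcal M)G^{(s)}-\tfrac12\mathcal S(G^{(s)})G^{(s)}\big]+O(\delta^{-p}\sqrt s).$$
With $X=G^{(s)}-\mathcal M$, the trace equals $\frac12\operatorname{tr}[\mathcal S(\mathcal M)\mathcal M]-\frac12\operatorname{tr}[\mathcal S(X)X]$. Put $X^\circ=X-\mathbb EX$. Then
$$|\mathbb E\operatorname{tr}[\mathcal S(X)X]|\le C\|\mathbb EX\|_F^2+\mathbb E\big[\|\mathcal S(X^\circ)\|_F\|X^\circ\|_F\big]\lesssim1.$$
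This uses (b), the argument for (4.2), and $\|X^\circ\|_F\lesssim\sqrt n$.

Integration over $s$ gives $|\mathbb E\log|\det(D-H)|-\mathcal L(D)|\lesssim1$. For the model $\varepsilon Y$, the two error terms carry the factors $\varepsilon^2$ and $\varepsilon^3$. With $\mathcal L_\varepsilon$ denoting $\mathcal L$ for that model,
$$\big|\mathbb E\log|\det(D-\varepsilon H)|-\mathcal L_\varepsilon(D)\big|\lesssim\varepsilon^2.\tag{4.5}$$

**vi) *Proof of (c).*** Taylor expansion along the segment from $H-H_i$ to $H$ gives
$$\big|\log|\det(D-H)|-\log|\det(D-H+H_i)|\big|\le|\xi_i|\beta_i(G_i)+\delta^{-2}|\xi_i|^2a_i^2.$$
Moreover, $\beta_i(G_i)\le\beta_i(G)+2\delta^{-2}|\xi_i|a_i^2$, and $\sum_i\beta_i(G)^2\le C\|G\|_F^2/n\lesssim1$. The Efron–Stein inequality shows that the variance is $\lesssim1$. Together with (4.5), this proves (c).

**vii) *Proof of (d).*** Let $\varrho=2\sqrt{c_*}\,\sigma$, so that $\|\mathcal X\|\le\varrho$. For $|w|>3\varrho$, the holomorphic function $\mathcal M_\varepsilon(w)=(\mathrm{id}\otimes\tau)(w-\varepsilon\mathcal X)^{-1}$ satisfies $\|w\mathcal M_\varepsilon(w)-I\|<\frac12$. Hence $\mathcal L_\varepsilon(wI)$ extends to a harmonic function on $\{|w|>3\varrho\}$ that is symmetric under complex conjugation.

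For Hermitian $Q$ and $\varphi\in C_c^\infty(\mathbb C)$,
$$\operatorname{tr}\varphi(Q)=\frac1{2\pi}\int\Delta\varphi(w)\log|\det(w-Q)|\,d^2w.\tag{4.6}$$
Take $\chi$ from Lemma 4.3 with $\Omega=[4\varrho,8\varrho]$, $U=\{|w|>3\varrho\}$ and $p$ large. The harmonic function integrates to zero against $\Delta\chi$. So (4.5) and (4.6) give $\mathbb E\operatorname{tr}\chi(\varepsilon H)\le C\varepsilon^2$.

Summing over $\varepsilon=1,\frac12,\frac14,\dots$ bounds the expected number of eigenvalues of $H$ above $4\varrho$. Their squares are the eigenvalues of $\tilde S$ above $16\varrho^2=\kappa$. ∎

## 5 Proof of Theorem 3.3

Abbreviate $k=k(W)$, $g=g(W)$, $\bar r=\bar r_z(W)$ and $W_*=W_*(z)$. Put $g_*=(I-\Sigma/z)^{-1}$, so that $W_*=z+\tilde\eta(g_*)$.

**i) *A priori bounds.*** By (1.6) and (3.2), the norms of $g$, $g_*$, $k$ and $k^{-1}$ are $\lesssim1$. Also, $\operatorname{Im}((bk)^{-1})\succeq\operatorname{Im}(W/b)\succeq\delta/4$ and $\operatorname{Im}(z/b)\ge7\delta/8$. The identity $-\operatorname{Im}Q=Q\operatorname{Im}(Q^{-1})Q^*$ therefore gives
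$$-\operatorname{Im}(bk)\succeq\delta^p/C,\qquad-\operatorname{Im}(b/z)\ge\delta^p/C.\tag{5.1}$$

The pair $(g_*,z^{-1}I)$ solves (3.2) for $W=W_*$. Both $b/z$ and $g_*/b=(b-\Sigma b/z)^{-1}$ have negative imaginary part. If $W_*\in\mathcal W_\delta$, uniqueness in Lemma 1.1 thus gives $k(W_*)=z^{-1}I$.

**ii) *The block $g$.*** By (1.4), the map $\eta$ depends only on the projection of its argument. Hence
$$g-g_*=g\,\eta\big(Pk-z^{-1}\big)\,g_*,\qquad\|g-g_*\|_F\lesssim\bar r.\tag{5.2}$$

**iii) *The block $k$.*** Although $k$ need not lie in $\mathcal V$, its inverse does. By (3.2),
$$\Xi:=k^{-1}-z=(W-W_*)-\tilde\eta(g-g_*)\in\mathcal V,\qquad k-z^{-1}=-z^{-1}\Xi k.$$
Pair the last identity with $\Xi^*\in\mathcal V$. By (5.1) and (1.4),
$$\|\Xi\|_F^2\lesssim|\operatorname{tr}(\Xi\,bk\,\Xi^*)|=|z|\,\big|\operatorname{tr}\big(\Xi^*(k-z^{-1})\big)\big|\le|z|\,\|\Xi\|_F\,\bar r.$$
So $\|\Xi\|_F\lesssim\bar r$. With (5.2), this gives
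$$\|W-W_*\|_F\lesssim\bar r,\qquad\|k-z^{-1}\|_F\lesssim\bar r.\tag{5.3}$$

**iv) *The log-determinant.*** By (3.2), $\frac12\operatorname{tr}[\mathcal M\mathcal S(\mathcal M)]=\operatorname{tr}(k\tilde\eta(g))=\operatorname{tr}(kW)-n$. Therefore $\bar u_z(W)=\psi(k)$, where
$$\psi(k')=\log|\det(z-z\eta(k'))|-\log|\det(zk')|+\operatorname{Re}\operatorname{tr}\big(W(k'-z^{-1})\big).$$
Note that $\psi(z^{-1}I)=u(z)$. The derivative of $\psi$ at $z^{-1}I$ in the direction $X=k-z^{-1}$ is
$$\operatorname{Re}\operatorname{tr}\big[(-\tilde\eta(g_*)-z+W)X\big]=\operatorname{Re}\operatorname{tr}[(W-W_*)X].$$
By (5.3), this is $\lesssim\bar r^2$ in absolute value.

On the segment from $z^{-1}I$ to $k$, (5.1) gives $-\operatorname{Im}(bk')\succeq\delta^p/C$ and $\operatorname{Im}(b-\eta(bk'))\succeq\operatorname{Im}b$. So $k'$ and $I-\eta(k')$ have inverses of norm $\lesssim1$. The second derivative along the segment is then $\lesssim\|X\|_F^2\lesssim\bar r^2$, and Taylor's formula completes the proof. ∎

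## 6 Proof of Theorem 3.4

One further lemma is needed. Here $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm.

**6.1 Lemma** (Sub-Gaussian concentration). *Suppose (A1)–(A3) and either (ii) or (iii) of (A4) hold. For $\delta$-admissible $D$ and deterministic $B$,*
$$\big\|\operatorname{tr}B\big(G(D)-\mathbb EG(D)\big)\big\|_{\psi_2}\lesssim\|B\|_F/\sqrt n.$$

Let $F(W)=P(K(W)-\mathbb EK(W))$, which is holomorphic in $W$. By (3.1) and Theorem 3.1(b), $\|\mathbb EK(W)-k(W)\|_F\lesssim1$. It thus suffices to prove $\mathbb E\sup_{\mathcal W_\delta}\|F\|_F^2\lesssim m/n$. Summing Theorem 3.1(a) over an orthonormal basis of $\mathcal V$ gives
$$\mathbb E\|F(W)\|_F^2\lesssim m/n\qquad(W\in\mathcal W_{\delta/2}).\tag{6.1}$$

**i) *Bounded dimension.*** Let $\mathcal B$ be the spectral norm ball of radius $\delta/2$ in $\mathcal V$. For $W\in\mathcal W_\delta$, one has $W+\mathcal B\subset\mathcal W_{\delta/2}\subset4\delta^{-2}\mathcal B$. The ball is invariant under multiplication by complex phases, so $F(W)$ is the average of $F$ over $W+\mathcal B$. Hence
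$$\sup_{\mathcal W_\delta}\|F\|_F^2\le\frac1{\operatorname{vol}\mathcal B}\int_{\mathcal W_{\delta/2}}\|F\|_F^2.$$
By (6.1), the expectation is $\lesssim(4/\delta^2)^{2m}\,m/n$. This settles case (i) of (A4).

**ii) *Cases (ii) and (iii) of (A4).*** Consider the process
$$Z_{W,B}=\operatorname{Re}\operatorname{tr}(B^*F(W)),\qquad W\in\mathcal W_\delta,\quad B\in\mathcal V,\quad\|B\|_F\le1.$$
Its supremum is $\sup_W\|F(W)\|_F$. If $0<\|W-W'\|\le\delta/4$, Cauchy's formula on the circle $|w|=\delta/(2\|W-W'\|)$ gives
$$F(W)-F(W')=\frac1{2\pi\mathrm i}\oint\frac{F(W'+w(W-W'))}{w(w-1)}\,dw.$$
All arguments of $F$ lie in $\mathcal W_{\delta/2}$. Lemma 6.1 and the triangle inequality now give
$$\|Z_{W,B}-Z_{W',B'}\|_{\psi_2}\lesssim n^{-1/2}\big(\|W-W'\|+\|B-B'\|_F\big).$$
For $\|W-W'\|>\delta/4$, this follows from Lemma 6.1 directly.

Dudley's inequality (Vershynin, 2018, Theorem 8.1.6) bounds the $L^2$ norm of the oscillation of such a process by the increment constant times $C\int_0^\infty\sqrt{\log N(\epsilon)}\,d\epsilon$, where $N(\epsilon)$ is the covering number. The index set lies in a ball of radius $2/\delta$ in a normed space of real dimension $4m$. So $N(\epsilon)\le(1+4/(\delta\epsilon))^{4m}$, and the integral is $\lesssim\sqrt m$. Since $Z_{W,0}=0$, the theorem follows. ∎

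## 7 Proof of Theorem 2.4

**i) *Proof of (b).*** By Theorem 3.3, $k(W_*)=z^{-1}I$. The bound follows from (6.1) and Theorem 3.1(b). Neither uses (A4).

**ii) *A deterministic reference point.*** The set $\mathcal W_\delta$ is non-empty, compact and convex. Let $W^\circ$ minimize the continuous deterministic function $\bar r_z$ on it. For any $W\in\mathcal W_\delta$,
$$\bar r_z(W^\circ)\le\bar r_z(W)\le r_z(W)+\Theta.$$
Applying Theorem 3.3 to $W$ and $W^\circ$ gives
$$\|W-W_*\|_F+\|W-W^\circ\|_F+r_z(W^\circ)+\bar r_z(W^\circ)\lesssim r_z(W)+\Theta.\tag{7.1}$$

**iii) *Proof of (a).*** Let $V=W-W^\circ\in\mathcal V$. The derivative of $\hat u_z$ at $W^\circ$ in the direction $V$ is $\operatorname{Re}\operatorname{tr}[V(K(W^\circ)-z^{-1})]$. The second derivative along the segment is at most $\delta^{-2}\|V\|_F^2$ in absolute value. By (1.4),
$$|\hat u_z(W)-\hat u_z(W^\circ)|\le\|V\|_F\,r_z(W^\circ)+\delta^{-2}\|V\|_F^2.\tag{7.2}$$
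By (3.1) and the resolvent identity, $\|\hat G_z(W)-\hat G_z(W^\circ)\|_F\lesssim\|V\|_F$.

Combine these bounds with (7.1) and with Theorem 3.3 at $W^\circ$. The left side of (2.3) is then $\lesssim r_z(W)^2+\zeta_0$, where
$$\zeta_0=\Theta^2+|\hat u_z(W^\circ)-\bar u_z(W^\circ)|+\big|\operatorname{tr}B\big(\hat G_z(W^\circ)-z^{-1}g(W^\circ)\big)\big|^2.$$
This variable does not depend on $W$. Since $W^\circ$ is deterministic, Theorems 3.1 and 3.4 give $\mathbb E\zeta_0\lesssim1+m/n$.

**iv) *Proof of (c).*** For $|z|\ge\rho_*$ one has $\|z(z-\Sigma)^{-1}\|\le2$, so $W_*\in\mathcal W_\delta'$ by (2.1). Let $\Pi$ be the spectral projection of $\tilde S$ for $[0,\kappa]$, and put $K_0(W)=(W-\tilde S\Pi)^{-1}$.

For $W\in\mathcal W'_\delta$ one has $\|W-z-\tilde S\Pi\|\le|z|/5$, and therefore $\|zK_0(W)-I\|\le\frac14$. With $V=W-W_*$, the matrix
$$z^2\big(K_0(W_*)-K_0(W)\big)=zK_0(W_*)\,V\,zK_0(W)$$
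differs from $V$ by at most $\frac9{16}\|V\|_F$ in Frobenius norm. Its projection onto $\mathcal V$ thus has Frobenius norm at least $\frac7{16}\|V\|_F$.

The difference $K(W)-K_0(W)$ has rank at most $N_\kappa$ and norm at most $2/\delta$. Hence
$$\|V\|_F\lesssim r_z(W)+\Theta',\qquad\Theta':=r_z(W_*)+\sqrt{N_\kappa}.$$
So (7.1) holds with $W^\circ=W_*$ and with $\Theta'$ in place of $\Theta$. By step (i) and Theorem 3.1(d), $\mathbb E\Theta'^2\lesssim1+m/n$. Step (iii) now applies unchanged. ∎

### 7.1 Proof of Corollary 2.5

In case (b), (2.2) shows that $\nu\le\frac12$ outside $\Omega$, so the domain condition of case (a) holds as well. Take $\chi$ from Lemma 4.3, with $p$ at least twice the exponent in Theorem 2.4. The function
$$\Delta(\chi f)=4f\,\partial\bar\partial\chi+4f'\,\bar\partial\chi$$
is supported outside $\Omega$. It is bounded by $C\sup_U|f|\,|\operatorname{Im}z|^p$.

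Let $L\ge1$ bound $|z|$ on the support of $\chi$, and put
$$\delta(z)=\frac{\theta\,|\operatorname{Im}z|}{L(L+c_*\sigma^2)}.$$
Suppose $z\in\mathbb C^+$ and $z$ or $\bar z$ lies in the support of $\Delta(\chi f)$. By (2.1) and (2.2), $W_*(z)\in\mathcal W_{\delta(z)}$. Also, $\operatorname{Im}z\ge\delta(z)$ and $|z|\le1/\delta(z)$.

Let $\hat W(z)$ be a measurable minimizer of $r_z$ over $\mathcal W_{\delta(z)}$, or over $\mathcal W'_{\delta(z)}$ in case (b). Set $\hat u(z)=\hat u(\bar z)=\hat u_z(\hat W(z))$ and
$$\hat\Lambda(f)=\frac1{2\pi}\int\Delta(\chi f)(z)\,\hat u(z)\,d^2z.\tag{7.3}$$
By (4.6), the same integral of $u$ equals $\operatorname{tr}f(\Sigma)$. Since $r_z(\hat W)\le r_z(W_*)$, Theorem 2.4 gives $\mathbb E|\hat u(z)-u(z)|\le C|\operatorname{Im}z|^{-p}(1+m/n)$. Integration proves the claim. ∎

### 7.2 Proof of Corollary 2.6

Let $e_a$, $a\in\mathbb Z/\ell\mathbb Z$, be the standard basis of $\mathbb C^\ell$. Let $\mathcal T$ be the interval of times $t$ with $n/4<t\le n-\lfloor n/4\rfloor$, so that $|\mathcal T|\ge n/2$. For $|s|=1$, form the data matrix $Y^{(s)}$ with columns
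$$e_a\otimes y_{t+h_a}+s\,e_{a+1}\otimes y_t,\qquad a\in\mathbb Z/\ell\mathbb Z,\quad t\in\mathcal T.$$
The map $Y\mapsto Y^{(s)}$ is linear, with norm at most $2\sqrt\ell$ for the Frobenius norm. So (A1)–(A3) hold with $2c_*$ and $4\ell\sigma^2$. The matrices with $\ell\times\ell$ Toeplitz blocks form a temporal space of dimension at most $2\ell^2|\mathcal T|$.

The population covariance matrix of $Y^{(s)}$ is
$$\Sigma^{(s)}=\ell^{-1}\big(2I\otimes\Gamma_0+\bar sN+sN^*\big),\qquad N=\sum_ae_ae_{a+1}^*\otimes\Gamma_{h_a}.$$
Corollary 2.5(b) estimates $\operatorname{tr}(\Sigma^{(s)})^\ell$ with bounded error. The average of $s^\ell\operatorname{tr}(\Sigma^{(s)})^\ell$ over the $(2\ell+1)$-th roots of unity is
$$\ell^{-\ell}\operatorname{tr}N^\ell=\ell^{1-\ell}\operatorname{tr}(\Gamma_{h_1}\cdots\Gamma_{h_\ell}).$$
The same average of the estimators proves the claim. ∎

## 8 Proof of Theorem 2.7

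Replacing $Y$ by $\sqrt tY$, assume $t=1$. Let $\Phi(T)$ be the objective function. The matrix
$$T_*=I-\tilde\eta((I+\Sigma)^{-1})$$
is feasible. Put $K_*=(T_*+\tilde S)^{-1}$.

**i) *The value at $T_*$.*** The matrix $D=\mathrm i\operatorname{diag}(I,T_*)$ is $\theta$-admissible. Substitution into (1.5) shows that $\mathcal M(D)=-\mathrm i\operatorname{diag}((I+\Sigma)^{-1},I)$. Hence
$$\mathcal L(D)=\log\det(I+\Sigma)+\operatorname{tr}T_*-n.$$
Furthermore, $|\det(D-H)|=\det(T_*+\tilde S)$ and $G(D)_{22}=-\mathrm iK_*$. Theorem 3.1 gives
$$\mathbb E|\Phi(T_*)-\log\det(I+\Sigma)|\le C,\qquad\mathbb E\|P(K_*-I)\|_F^2\le C(1+m/n).\tag{8.1}$$

**ii) *The gain from maximizing.*** Let $T$ be feasible and $V=T-T_*$, so that $\|V\|\le1$. For some feasible $T'$ between $T_*$ and $T$, and $K'=(T'+\tilde S)^{-1}$,
$$\Phi(T)-\Phi(T_*)=\operatorname{tr}[V(K_*-I)]-\tfrac12\operatorname{tr}(K'VK'V).$$
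With $\Pi$ as in Section 7, one has $K'\succeq(I+\tilde S)^{-1}\succeq(1+\kappa)^{-1}\Pi$. Therefore
$$(1+\kappa)^2\operatorname{tr}(K'VK'V)\ge\|\Pi V\Pi\|_F^2\ge\|V\|_F^2-2N_\kappa.$$
Using (1.4) and maximizing over $\|V\|_F$ gives
$$0\le\hat\ell(1)-\Phi(T_*)\le\tfrac12(1+\kappa)^2\|P(K_*-I)\|_F^2+N_\kappa.\tag{8.2}$$
Part (a) follows from (8.1) and Theorem 3.1(d).

**iii) *Proof of (b).*** If $T$ lies in the $j$-th candidate space $\mathcal V_j$, then $V\in\mathcal V_j+\mathcal V$. So (8.2) holds with $\max_j\|P_j(K_*-I)\|_F^2$, where $P_j$ projects onto $\mathcal V_j+\mathcal V$.

Take $\frac12$-nets of the unit spheres of these spaces. They have at most $J\,5^{4m}$ points in total. Lemma 6.1 and a union bound give
$$\mathbb E\max_j\|P_j(K_*-\mathbb EK_*)\|_F^2\le C(m+\log J)/n.$$
Finally, $\|\mathbb EK_*-I\|_F\le C$ by Theorem 3.1(b). ∎

### 8.1 Proof of Corollary 2.8

By scaling, assume $\sigma=1$. Put
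$$h(t)=\int\log(1+t\lambda)\,d(\hat\mu-\mu_\Sigma)(\lambda),\qquad\epsilon=\int_0^{t_0}|h(t)|\,dt.$$
The definition of $\hat\mu$ and Theorem 2.7 give $\mathbb E\epsilon\le C\epsilon_0$, where $\epsilon_0=(n+m)/(dn)$.

The function $h$ is holomorphic for $|t|<1$, and it is bounded and Lipschitz for $|t|\le\frac12$ with absolute constants. So $\sup_{[0,t_0]}|h|\le C\sqrt\epsilon$. Apply the two-constants theorem in the disc $|t|<\frac12$ slit along $[0,t_0/2]$. It gives $|h(t)|\le C\epsilon^\alpha$ for $|t|\le\frac14$, with $\alpha=\alpha(c_*)\in(0,1)$. By Cauchy's estimate, the $j$-th moments of $\hat\mu$ and $\mu_\Sigma$ differ by at most $Cj4^j\epsilon^\alpha$.

The passage from moments to $W_1$ is as in Kong and Valiant (2017). By Jackson's theorem, every 1-Lipschitz function on $[0,1]$ that vanishes at zero is uniformly within $C/j$ of a polynomial of degree $j$. This polynomial is bounded on $[0,1]$, so its coefficients are at most $C^j$. Hence
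$$\mathbb EW_1(\hat\mu,\mu_\Sigma)\le C/j+C^j\epsilon_0^\alpha.$$
For small $\epsilon_0$, take $j$ to be a small multiple of $\log(1/\epsilon_0)$. Otherwise the claim is trivial. ∎

## 9 Proof of Theorem 2.9

**i) *Two priors.*** Split $Y$ into $(q\times q)$ tiles $Y_{ab}$. Let $X_{ab}$ be independent matrices with iid standard complex Gaussian entries. Independently, let the $Q_{ab}$ be independent Haar conjugates of a fixed diagonal matrix that has half of its entries equal to $\frac12$ and half equal to $\frac32$. Consider
$$\text{prior 0: }Y_{ab}=X_{ab}Q_{ab}^{1/2},\qquad\text{prior 1: }Y_{ab}=Q_{ab}^{1/2}X_{ab}.$$
Given the $Q_{ab}$, both are Gaussian models that satisfy (A2) with $\sigma^2=2$ and have temporal space $\mathcal V$.

**ii) *The data have the same law.*** Under either prior, the law of a tile is invariant under left and right multiplication by unitaries. It is therefore determined by the law of the singular values. The singular values of $XQ^{1/2}$ are those of $Q^{1/2}X^*$, which has the same law as $Q^{1/2}X$. So the two marginal laws of $Y$ coincide exactly.

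**iii) *The targets differ.*** Under prior 0, $\Sigma=I$. Under prior 1, $\Sigma$ is block diagonal with blocks $\frac qn\sum_bQ_{ab}$. Since $\mathbb EQ_{ab}=I$ and $\operatorname{tr}(Q_{ab}-I)^2=q/4$, prior 1 gives $\operatorname{tr}\Sigma=n$ and $\mathbb E\operatorname{tr}(\Sigma-I)^2=q/4$. By Taylor's formula,
$$\mathbb E\operatorname{tr}f(\Sigma)-nf(1)\ge\gamma q/8.$$
An integrable estimator has the same mean under both priors. The two Bayes risks therefore sum to at least $\gamma q/8$, which proves (a).

**iv) *Proof of (b).*** Compare iid complex Gaussian entries with variances $1$ and $v=1+\frac1{2n}$. The Kullback–Leibler divergence is $n^2(v^{-1}-1+\log v)\le\frac18$, so the total variation distance is at most $\frac14$. The targets differ by $\frac12|f'(1)|+o(1)$. Le Cam's two-point bound gives a risk of at least $\frac3{16}|f'(1)|-o(1)$ for one of the two models. ∎

## 10 Proofs of Lemmas

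### 10.1 Proof of Lemma 4.1

For unit vectors $v,w$, assumption (A2) gives $\mathbb E|v^*Yw|^2\le\sigma^2$. Summing over an orthonormal basis in $w$ or in $v$ yields $\|\eta(I)\|\le\sigma^2$ and $\|\tilde\eta(I)\|\le\sigma^2d/n$. A positive map attains its norm at the identity, which proves (2.1).

Since $\sum_iL_i^2=\mathcal S(I)=\operatorname{diag}(\eta(I),\tilde\eta(I))$, the bounds on $\sum_iL_i^2$, $\sum_ia_i^2$ and $\|\mathcal S(B)\|$ follow. Taking $B=M_i$ in (A2) gives $a_i^2=2\|M_i\|_F^2/n\le2\sigma^2/n$. Applying (A2) to the two off-diagonal blocks of $B$ gives $\sum_i\beta_i(B)^2\le4\sigma^2\|B\|_F^2/n$.

In particular, $\operatorname{Cov}(\operatorname{vec}H)$ has norm at most $4\sigma^2/n$. The matrix of $\mathcal S$ has the entries $\mathbb E[H_{jk}H_{lo}]$, which are the entries of this covariance matrix in a different arrangement. The Hilbert–Schmidt norm of $\mathcal S$ is therefore at most $(d+n)\cdot4\sigma^2/n\le C$. ∎

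### 10.2 Proof of Lemma 4.2

The event $\{|\xi_i|\le2\}$ has probability at least $\frac34$ and is independent of $G_i$. The expectation of a non-negative function of $G_i$ is thus at most $\frac43$ times its expectation restricted to this event.

On the event, the identity $L_iG_iB=L_iGB-L_iG_iH_iGB$ gives $\|L_iG_iB\|_F\lesssim\|L_iGB\|_F$. By Lemma 4.1, $\sum_i\|L_iGB\|_F^2\lesssim\|B\|_F^2$. The same argument applies to $BG_iL_i$, which proves the first bound.

Next, $GBG-G_iBG_i=GH_iG_iBG+G_iBG_iH_iG$, and $\beta_i(X)\le2a_i\|X\|_F$ for every $X$. On the same event,
$$\beta_i(G_iBG_i)\lesssim\beta_i(GBG)+a_i\big(\|L_iG_iB\|_F+\|BG_iL_i\|_F\big).$$
Square and sum over $i$, using Lemma 4.1 and the first bound. ∎

### 10.3 Proof of Lemma 4.3

Take a non-negative $\chi_0\in C_c^\infty(U)$ that equals one near $\Omega$. With $h=\chi_0|_{\mathbb R}$, put
$$\chi_1(x+\mathrm iy)=\sum_{j\le p+1}h^{(j)}(x)\frac{(\mathrm iy)^j}{j!}.$$
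Then $\bar\partial\chi_1=\frac12h^{(p+2)}(x)(\mathrm iy)^{p+1}/(p+1)!$. Let $\phi\in C_c^\infty((-1,1))$ equal one near zero, and set
$$\chi=(1-\phi(y/\epsilon))\chi_0+\phi(y/\epsilon)\chi_1.$$
For small $\epsilon$, this function is supported in $U$ and equals one near $\Omega$. It coincides with $\chi_1$ near $\mathbb R$, which gives the remaining properties. ∎

### 10.4 Proof of Lemma 6.1

Let $F$ be the real or imaginary part of $\pm\operatorname{tr}BG$.

In case (iii), the gradient of $F$ with respect to the real and imaginary parts of the $\xi_i$ has squared norm at most $2\sum_i\beta_i(GBG)^2\lesssim\|B\|_F^2/n$. The claim follows from tensorization of the logarithmic Sobolev inequality and Herbst's argument.

In case (ii), changing $\xi_i$ changes $H$ by a matrix $H''$ of the same form as $H_i$, with coefficient at most $2C_*$ in modulus. The new resolvent $G'$ satisfies $G'-G=GH''G+GH''G'H''G$. So
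$$|\operatorname{tr}B(G'-G)|\lesssim\beta_i(GBG)+a_i\|L_iGB\|_F.$$
By Lemma 4.1, $\sum_i(F-\inf_{\xi_i}F)^2\le v$ for a deterministic $v\lesssim\|B\|_F^2/n$. Under this condition, Theorem 6.7 of Boucheron, Lugosi and Massart (2013) gives $\mathbb P(F-\mathbb EF>x)\le e^{-x^2/(2v)}$.

For infinitely many variables, condition on all but the first $N$ and let $N\to\infty$. The conditional means converge to $\mathbb EF$ by the backward martingale theorem. ∎

## List of symbols

| Symbol | Meaning | Defined in |
|---|---|---|
| $\eta,\tilde\eta$ | covariance maps of $Y$ | Section 1.1 |
| $\mathcal V,m,P$ | temporal space, its dimension and projection | Section 1.1 |
| $u,W_*$ | population log-determinant and spectral parameter | Section 1.2 |
| $K,r_z,\hat u_z,\hat G_z$ | resolvent, residual and estimators | Section 1.2 |
| $H,\mathcal S,\mathcal M$ | linearization, its covariance map, Dyson solution | Section 1.3 |
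| $\nu,\mathbb D,\mathcal W_\delta$ | domain function, spectral domain, parameter set | Definition 2.3 |
| $g,k,\bar r_z,\bar u_z$ | deterministic equivalents | Definition 3.2 |

## References

Arizmendi, O., Tarrago, P. and Vargas, C. (2020). Subordination methods for free deconvolution. *Ann. Inst. H. Poincaré Probab. Statist.* 56.

Atanasov, A., Zavatone-Veth, J. A. and Pehlevan, C. (2024). Risk and cross validation in ridge regression with correlated samples. arXiv:2408.04607.

Bandeira, A. S., Boedihardjo, M. T. and van Handel, R. (2023). Matrix concentration inequalities and free probability. *Invent. Math.* 234.

Bhattacharjee, M. and Bose, A. (2016). Large sample behaviour of high dimensional autocovariance matrices. *Ann. Statist.* 44.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. *Geom. Funct. Anal.* 34.

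Burda, Z. and Jarosz, A. (2021). Cleaning large-dimensional covariance matrices for correlated samples. arXiv:2107.01352.

Deitmar, B. (2025). Estimation of population linear spectral statistics by Marchenko–Pastur inversion. arXiv:2504.03390.

Deitmar, B. (2026). Spectral approximation for the separable covariance mixture model. arXiv:2604.18181.

El Karoui, N. (2008). Spectrum estimation for large dimensional covariance matrices using random matrix theory. *Ann. Statist.* 36.

Girko, V. L. (1995). *Statistical Analysis of Observations of Increasing Dimension*. Kluwer.

Haagerup, U. and Thorbjørnsen, S. (2005). A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. *Ann. of Math.* 162.

Hachem, W., Loubaton, P. and Najim, J. (2007). Deterministic equivalents for certain functionals of large random matrices. *Ann. Appl. Probab.* 17.

Helton, J. W., Rashidi Far, R. and Speicher, R. (2007). Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. *Int. Math. Res. Not.*

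Johnstone, I. M., Wu, Y. and Xie, R. (2026). Method of moments estimation of high-dimensional covariance using a parametric model. arXiv:2608.01590.

Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. *Ann. Statist.* 45.

Ledoit, O. and Wolf, M. (2015). Spectrum estimation: a unified framework for covariance matrix estimation and PCA in large dimensions. *J. Multivariate Anal.* 139.

Lehner, F. (1999). Computing norms of free operators with matrix coefficients. *Amer. J. Math.* 121.

Liu, H., Aue, A. and Paul, D. (2015). On the Marčenko–Pastur law for linear time series. *Ann. Statist.* 43.

Namdari, J., Aue, A. and Paul, D. (2025). Spectral estimation for high-dimensional linear processes. arXiv:2504.10257.

Pisier, G. (2003). *Introduction to Operator Space Theory*. Cambridge University Press.

Rao, N. R., Mingo, J. A., Speicher, R. and Edelman, A. (2008). Statistical eigen-inference from large Wishart matrices. *Ann. Statist.* 36.

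Speicher, R. (1998). Combinatorial theory of the free product with amalgamation and operator-valued free probability theory. *Mem. Amer. Math. Soc.* 132.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. *Electron. Commun. Probab.* 24.

Xie, R. and Johnstone, I. M. (2026). Nonparametric shrinkage estimation of high-dimensional variance component matrices. arXiv:2610.33431.
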